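# BOUNDEDNESS OF SMOOTH SUBVARIETIES OF CODIMENSION TWO IN ANY DIMENSION

Claude

*Autonomous unpublished manuscript*

**Abstract:** Let $V$ be a complex projective manifold of dimension $n+2\ge 4$ with $NS(V)\simeq\mathbf Z$, whose algebraic classes of codimension two are all proportional. We show that a smooth $n$-fold of large degree $d$ in $V$ has birational canonical map and geometric genus at least a constant times $d^{1+n/2}$, and that this exponent is the best possible. In particular, those not of general type form finitely many families. For fivefolds $V$ of general type we obtain this finiteness with no condition in codimension two.

## Introduction.

Hartshorne and Lichtenbaum conjectured that the smooth rational surfaces of $\mathbf P^4$ belong to finitely many families. Ellingsrud and Peskine proved this in [E-P] for all surfaces not of general type. Their theorem was extended to threefolds in $\mathbf P^5$ in [B-O-S-S], to larger projective spaces in [S], and to codimension two in quadrics in [A-S], [dC] and [F-O].

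Ciliberto and Di Gennaro then asked which other ambient varieties $V$ have the same property ([C-D]). Together with Beorchia they also bounded from below the geometric genus of a smooth subvariety $X\subset V$ of dimension $n$ and codimension two ([B-C-D], Theorem 0.1). For smooth $V$ with $NS(V)\simeq\mathbf Z$, the natural hypothesis is that the class of $X$ is determined by its degree:

$(*)$ *every algebraic class in $H^4(V,\mathbf Q)$ is a multiple of the square of the hyperplane class.*

Two points were left open by this work. First, a hypothesis of this kind was known to suffice only for $n\le4$, by a separate computation in each dimension. For $n\ge5$ one also had to assume that the algebraic classes in $H^6(V,\mathbf Q)$ are proportional, which forces $X$ to have Picard number one. Second, for $n=3$ the geometric genus was shown to grow faster than $d^2$, where $d$ is the degree of $X$, while complete intersections suggest $d^{5/2}$. The authors of [B-C-D] point out that their method does not reach the expected estimate. We settle both points by one argument, valid for every $n$.

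Section 1 treats the subvarieties whose sectional genus is comparable with $d^2$. As in [E-P], Castelnuovo theory places them on a divisor of bounded degree, where a theorem of [B-C-D] applies.

Section 2 contains the main theorem. A twist of the normal bundle of $X$ is globally generated, a fact already exploited in [S] and [C-D]. We consider the intersection numbers of its determinant with the hyperplane class. The self-intersection formula says that the product of two consecutive ratios of these numbers is at least of order $d$, and the Khovanskii–Teissier inequalities say that the ratios decrease. Hence either the first ratio is of order $d$, which is the case of section 1, or the last one is large. In the latter case a single positive term dominates the Riemann–Roch formula. When $V$ is a fivefold of general type, we use symmetric differentials to do without $(*)$.

In section 3 we give ambient varieties which were not covered before. We also show by examples that the exponent is sharp and that the hypothesis on $NS(V)$ is needed.

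We do not know whether $(*)$ can be removed for every $V$ with $NS(V)\simeq\mathbf Z$. The boundedness problem in higher codimension, for instance for threefolds in $\mathbf P^6$, is not solved here.

## §0. Conventions and known results.

We work over $\mathbf C$. Throughout, $V\subset\mathbf P^r$ is a smooth irreducible variety of dimension $n+2\ge4$ with $NS(V)\simeq\mathbf Z$, and $X$ is a smooth irreducible subvariety of $V$ of dimension $n$. The letter $H$ stands for the hyperplane class of either of them. We put

- $t=$ degree of $V$
- $q=$ the rational number such that $K_V\equiv qH$
- $d=$ degree of $X$
- $g=$ genus of a general curve section of $X$
- $X'=$ a general hyperplane section of $X$
- $N=$ normal bundle of $X$ in $V$.

The constants implied by $O(\cdot)$ depend only on $V\subset\mathbf P^r$. A statement holds *for large $d$* if it holds for all $X$ whose degree exceeds a number depending only on $V\subset\mathbf P^r$ and on the parameters in the statement. Smooth subvarieties of bounded degree form finitely many families.

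Fix an integer $\gamma\ge1$ such that $T_V(\gamma-1)$ is globally generated, and set
$$E=N(\gamma),\qquad L=c_1(E)=K_X-K_V+2\gamma H.$$
Since $E(-1)$ is globally generated, $L-2H$ has no base points, so $L$ is very ample. We write
$$l_i=L^iH^{n-i}\quad(0\le i\le n),\qquad \rho_i=l_i/l_{i-1}\quad(1\le i\le n).$$
Then $l_0=d$, and by adjunction
$$l_1=2g-2+(2\gamma-q-n+1)d=2g+O(d).\tag{1}$$
By the Khovanskii–Teissier inequalities ([L], §1.6) we have $l_i^2\ge l_{i-1}l_{i+1}$. As $L-2H$ is nef, this gives
$$\rho_1\ge\rho_2\ge\dots\ge\rho_n\ge2.\tag{2}$$

For $j\ge-1$, the restriction of $K_X-jH$ to $X'$ is $K_{X'}-(j+1)H$. Therefore
$$h^0(K_X-(j+1)H)\ge h^0(K_X-jH)-p_g(X')\qquad(j\ge-1).\tag{3}$$

We shall use the following three results.

**(A)** ([B-C-D], Theorem 1.1, based on [C-D], Theorem 4.1.) *Fix an integer $s\ge1$ and a real number $\lambda<1/((n+1)!\,s^n)$. The subvarieties $X$ which lie on a reduced variety of dimension $n+1$ and degree at most $s$, and satisfy $p_g(X)\le\lambda d^{n+1}$, have bounded degree.*

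The hypothesis made there is that a general four-dimensional linear section of $V$ is smooth with Néron–Severi group $\mathbf Z$. It holds in our setting by the theorems of Bertini and Lefschetz.

**(B)** (Siu's criterion, [L], Theorem 2.2.15.) *If $A$ and $B$ are nef $\mathbf Q$-divisors on a projective variety of dimension $m$, and $A^m>mA^{m-1}B$, then $A-B$ is big.*

**(C)** (Campana–Păun, [C-P].) *If a positive tensor power of the cotangent bundle of a projective manifold contains a big line bundle as a subsheaf, then the manifold is of general type.*

## §1. Subvarieties of large sectional genus.

The next statement is essentially contained in [C-D] and [B-C-D]. We derive it from (A) by a direct count of sections.

**Theorem 1.** *Fix a real number $\eta>0$ and an integer $b\ge0$. There is a constant $c>0$ such that, for large $d$, every $X$ with $g\ge\eta d^2$ satisfies*
$$h^0(K_X-bH)\ge c\,d^{n+1}.$$

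*Proof:* Let $C$ be a general curve section of $X$, and $\Gamma$ a general hyperplane section of $C$. Let
$$e(j)=h^0(\mathcal O_C(j))-h^0(\mathcal O_C(j-1))$$
be the number of conditions that $\Gamma$ imposes on $H^0(\mathcal O_C(j))$. The function $e$ is nondecreasing, with $e(0)=1$ and $2\le e(j)\le d$ for $j\ge1$. Since $h^1(\mathcal O_C(j-1))-h^1(\mathcal O_C(j))=d-e(j)$, we have
$$g=\sum_{j\ge1}(d-e(j)).$$

By the uniform position theorem ([A-C-G-H], Chapter III, §1), any $e(j)$ points of $\Gamma$ impose independent conditions on $H^0(\mathcal O_C(j))$. Multiplying sections, we obtain Castelnuovo's inequality
$$e(i+j)\ge\min\{d,\ e(i)+e(j)-1\}.$$
Thus, for any $m\ge1$, we have $e(j)=d$ as soon as $j\ge m\lceil (d-1)/(e(m)-1)\rceil$. It follows that
$$\eta d^2\le g\le\frac{2md^2}{e(m)-1},\qquad\text{that is,}\qquad e(m)\le1+\frac{2m}{\eta}.$$
Summing over $j\le m$, and then using the restriction sequences of the successive linear sections of $X$, we find
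$$h^0(\mathcal O_X(m))\le(m+1)^n\Big(1+\frac{2m}\eta\Big).$$

On the other hand, $h^0(\mathcal O_V(m))$ grows like $m^{n+2}$. So there is an $m$, depending only on $V$ and $\eta$, such that $X$ lies on a divisor of $|mH|$. We apply (A) with $s=mt$ to the support of this divisor, and get for large $d$
$$p_g(X)>\frac{d^{n+1}}{2(n+1)!\,s^n}.$$
Finally, $X'$ is birational to a hypersurface of degree $d$ in $\mathbf P^n$, so $p_g(X')\le\binom{d-1}{n}\le d^n$. By (3) we have $h^0(K_X-bH)\ge p_g(X)-bd^n$, which gives the statement. ∎

## §2. The boundedness theorem.

Our main result is the following. Intersection numbers such as $X\cdot W$ are computed in $V$.

**Theorem 2.** *Let $V$ and $X$ be as in §0.*

*(i) Assume that $V$ satisfies $(*)$. Fix an integer $b\ge0$ and a real number $\lambda$ with $0<\lambda<1/((n+2)!\,t^{n/2})$. Then, for large $d$,*
$$h^0(K_X-bH)\ge\lambda\,d^{1+n/2}.$$

*(ii) Without assuming $(*)$, fix $\varepsilon>0$, an integer $b\geq 0$ and $0<\lambda<\varepsilon^{n/2}/(n+2)!$. The same inequality holds, for large $d$, for every $X$ such that*
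$$X\cdot W\ge\varepsilon\, d\deg W\quad\text{for all irreducible surfaces }W\subseteq X.\tag{4}$$

*(iii) Assume that $V$ is a fivefold of general type. Then, with no further hypothesis, $X$ is of general type for large $d$.*

*In cases (i) and (ii) the canonical map of $X$ is birational for large $d$. In all three cases, the subvarieties considered which are not of general type form finitely many families.*

We first prove four lemmas, of which only Lemma 5 uses (4). The first is the usual comparison of Chern numbers for semipositive bundles (compare [D-P-S]). Put $F=T_V(\gamma)$, and let $x,y$ be the Chern roots of $E$.

**Lemma 3.** *(a) Consider a monomial of degree $n$ on $X$ in $H$ and the Chern classes of $F$ and $E$. If the classes of $E$ contribute $k$ to its degree, then its value is $O(l_k)$.*

*(b) For $0\le j\le n/2$, the number*
$$\sigma_j=(xy)^j\,(x^{n-2j}+x^{n-2j-1}y+\dots+y^{n-2j})$$
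*is nonnegative.*

*Proof:* Both $E$ and $F|_X$ are globally generated, so they are pulled back from universal quotient bundles on Grassmannians. By Kleiman's transversality theorem, the product of an effective cycle on $X$ with the pull-back of a Schubert class is represented by an effective cycle. The Schur polynomial $\sigma_j$ is such a pull-back, which proves (b).

On a Grassmannian, $c_i$ is a Schubert class, and $c_1^i-c_i$ is a sum of Schubert classes by Pieri's formula. So the monomial in (a) is nonnegative, and it does not decrease when a factor $c_i$ is replaced by $c_1^i$. After all these replacements it becomes a fixed multiple of $l_k$, because $c_1(F)\equiv((n+2)\gamma-q)H$. ∎

**Lemma 4.** *For every $b\ge0$ there is a constant $C_b$, independent of $X$, such that*
$$h^0(K_X-bH)\ge\frac{l_n}{(n+2)!}-C_b\,l_{n-1}.$$
*Moreover $p_g(X)=O(l_n)$.*

*Proof:* The Chern roots of $N$ are $x-\gamma H$ and $y-\gamma H$. We have $K_X=K_V+c_1(N)$ and $\mathrm{td}(T_X)=\mathrm{td}(T_V)/\mathrm{td}(N)$. Hence the Riemann–Roch formula reads
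$$\chi(K_X+jH)=\int_X e^{K_V+jH}\,\mathrm{td}(T_V)\;\frac{e^{x-\gamma H}-1}{x-\gamma H}\cdot\frac{e^{y-\gamma H}-1}{y-\gamma H}.$$
For fixed $j$, this is a fixed linear combination of the monomials of Lemma 3. The part involving only the classes of $E$ is
$$\Phi=\sum_{i=0}^n\frac{x^iy^{n-i}}{(i+1)!\,(n-i+1)!}=\frac1{(n+2)!}\sum_{i=0}^n\binom{n+2}{i+1}x^iy^{n-i}.$$
The numbers $l_k$ increase with $k$ by (2). So Lemma 3(a) gives
$$\chi(K_X+jH)=\Phi+O(l_{n-1})\qquad(j=1,2).\tag{5}$$

We now compare $\Phi$ with $l_n=(x+y)^n$. We have
$$(n+2)!\,\Phi-l_n=\sum_{i=0}^n a_i\,x^iy^{n-i},\qquad a_i=\binom n{i-1}+\binom ni+\binom n{i+1}.$$
These coefficients satisfy $a_i=a_{n-i}$ and $a_0>0$. For $1\le i\le n/2$ they also satisfy $a_i-a_{i-1}=\binom n{i+1}-\binom n{i-2}\ge0$. Therefore, by Lemma 3(b),
$$(n+2)!\,\Phi-l_n=a_0\sigma_0+\sum_{1\le i\le n/2}(a_i-a_{i-1})\sigma_i\ \ge0.$$
By (5) and Kodaira vanishing,
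$$h^0(K_X+H)\ge\frac{l_n}{(n+2)!}+O(l_{n-1}).$$
In the same way, Kodaira vanishing on $X'$ and (5) give
$$p_g(X')\le h^0(K_{X'}+H)=\chi(K_X+2H)-\chi(K_X+H)=O(l_{n-1}).$$
Applying (3) for $j=-1,0,\dots,b-1$, we get the first assertion. The second follows from $p_g(X)\le h^0(K_X+H)$, from (5) and from Lemma 3(a). ∎

**Lemma 5.** *Assume that $X$ satisfies (4) and that $\delta=\varepsilon d-\gamma^2$ is positive. Then*
$$l_n\ge d\,\delta^{n/2}\qquad\text{and}\qquad\rho_n\ge\frac{\delta d}{l_1}.$$

*Proof:* Let $2\le i\le n$. Cut $X$ by $i-2$ general members of $|L|$ and $n-i$ general hyperplanes. This gives an irreducible surface $W$ of degree $l_{i-2}$. By the self-intersection formula ([F], Corollary 6.3) we have $c_2(N)\cdot W=X\cdot W$. Moreover
$$c_2(E)=c_2(N)+\gamma HL-\gamma^2H^2.$$
Since $E$ is globally generated, $(c_1(E)^2-c_2(E))\cdot W\ge0$, as in the proof of Lemma 3. Hence
$$l_i\ \ge\ X\cdot W+\gamma\, l_{i-1}-\gamma^2l_{i-2}\ \ge\ \delta\, l_{i-2}.$$
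In other words,
$$\rho_{i-1}\,\rho_i\ge\delta\qquad(2\le i\le n).\tag{6}$$

Now $l_n=d\,\rho_1\cdots\rho_n$. If $n$ is even, we group the factors in consecutive pairs and use (6). If $n$ is odd, we do the same with $\rho_2,\dots,\rho_n$, and note that $\rho_1^2\ge\rho_1\rho_2\ge\delta$ by (2) and (6). In both cases $l_n\ge d\,\delta^{n/2}$.

Finally, (2) and (6) give $\rho_n\ge\delta/\rho_{n-1}\ge\delta/\rho_1=\delta d/l_1$. ∎

The last lemma follows Bogomolov's method of producing symmetric differentials from the positivity of a Segre number.

**Lemma 6.** *Assume that $n=3$ and $q>0$. There is an $\eta>0$ such that, for large $d$, every $X$ with $g\le\eta d^2$ is of general type.*

*Proof:* We begin by showing that
$$H\cdot c_2(N)\ge\frac{d^2}t.\tag{7}$$
The analogue for surfaces in a fourfold is due to Ciliberto and Di Gennaro (see [B-C-D], (1.5)).

Write the Lefschetz decomposition $[X]=aH^2+H\beta+\alpha$, where $\beta$ and $\alpha$ are rational primitive classes of types $(1,1)$ and $(2,2)$. By the Lefschetz theorem on $(1,1)$-classes, $\beta$ is a multiple of $H$. Being primitive, it is zero. Since $H^2\alpha=0$, we have $a=d/t$. The self-intersection formula then gives
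$$H\cdot c_2(N)=H\cdot[X]^2=\frac{d^2}t+H\alpha^2,$$
and $H\alpha^2\ge0$ by the Hodge–Riemann relations. This proves (7).

Let $p:P=\mathbf P(\Omega_X)\to X$ be the bundle of one-dimensional quotients of $\Omega_X$, and let $\zeta$ be its tautological class. The variety $P$ has dimension five. The class $p_*\zeta^{2+i}$ is the part of degree $i$ of
$$c(T_X)^{-1}=c(N)\,c(T_V)^{-1}=(1+c_1(N)+c_2(N))\,(1+qH+v_2+v_3).$$
Here $v_2$ and $v_3$ are fixed polynomials in $H$ and the Chern classes of $F$, and $c_1(N)=L-2\gamma H$. By Lemma 3(a),
$$\zeta^5=q\,H\cdot c_2(N)+O(l_1),\qquad\zeta^4H=H\cdot c_2(N)+O(l_1),$$
while $\zeta^3H^2$ and $\zeta^2H^3$ are $O(l_1)$.

The divisor $A=\zeta+2H$ is nef, because $\Omega_X(2)$ is a quotient of the globally generated bundle $\Omega_{\mathbf P^r}(2)|_X$. Put $\theta=q/10$ and $B=(2+\theta)H$. Then
$$A^5-5A^4B=\zeta^5+10\,\zeta^4H-5(2+\theta)\,\zeta^4H+O(l_1)=\frac q2\,H\cdot c_2(N)+O(l_1).$$
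By (1) and (7), there is a constant $C>0$, depending only on $V$, such that
$$A^5-5A^4B\ge\frac{q}{2t}\,d^2-C(g+d).$$
Take $\eta=q/(4tC)$. If $g\le\eta d^2$ and $d$ is large, the right hand side is positive, so $\zeta-\theta H$ is big by (B).

Consequently there is an $m>0$, with $m\theta$ an integer, such that $H^0(S^m\Omega_X\otimes\mathcal O_X(-m\theta))\ne0$. The ample line bundle $\mathcal O_X(m\theta)$ is then a subsheaf of $S^m\Omega_X\subset\Omega_X^{\otimes m}$. By (C), $X$ is of general type. ∎

*Proof of Theorem 2:* We take the three cases in the order (ii), (i), (iii).

1) *Case (ii).* With $C_b$ as in Lemma 4, choose $R>0$ so large that
$$\Big(\frac1{(n+2)!}-\frac{C_b}R\Big)\varepsilon^{n/2}>\lambda,$$
and put $\eta=\varepsilon/(3R)$. If $g\ge\eta d^2$, the inequality follows for large $d$ from Theorem 1, because $n+1>1+n/2$.

Suppose then that $g\le\eta d^2$. By Lemma 5 and (1), for large $d$,
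$$\rho_n\ge\frac{(\varepsilon d-\gamma^2)\,d}{2\eta d^2+O(d)}\ge R.$$
Lemmas 4 and 5 now give
$$h^0(K_X-bH)\ge\Big(\frac1{(n+2)!}-\frac{C_b}R\Big)\,l_n\ge\Big(\frac1{(n+2)!}-\frac{C_b}R\Big)\,d\,(\varepsilon d-\gamma^2)^{n/2}.$$
This is at least $\lambda d^{1+n/2}$ for large $d$.

2) *Case (i).* By $(*)$ we have $[X]=(d/t)H^2$. So $X\cdot W=(d/t)\deg W$ for every surface $W$, and (ii) applies to every $X$ with $\varepsilon=1/t$.

In both cases, taking $b=1$ shows that $K_X-H$ is effective for large $d$. The canonical system then contains the sum of a fixed divisor and the hyperplane system, so it defines a birational map.

3) *Case (iii).* Here $K_V$ is big, so $q>0$. Take $\eta$ as in Lemma 6. That lemma deals with the subvarieties with $g\le\eta d^2$. For the others, Theorem 1 with $b=1$ shows that $K_X-H$ is effective for large $d$, so $K_X$ is big.

Thus in each case the subvarieties not of general type have bounded degree. ∎

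## §3. Examples.

**New ambient varieties.** Let $G$ be a Lagrangian Grassmannian or a spinor variety of dimension at least ten. Its cohomology is spanned by Schubert classes, which are indexed by strict partitions. In particular $b_2(G)=b_4(G)=1$ and $b_6(G)=2$.

Let $V$ be $G$ itself, or any smooth complete intersection of dimension at least seven in $G$. By the Lefschetz theorem, $NS(V)\simeq\mathbf Z$ and $(*)$ holds, so Theorem 2(i) applies. On the other hand, $H^6(V,\mathbf Q)$ is spanned by two independent algebraic classes. So the hypotheses of [B-C-D], Theorem 0.1, are not satisfied in codimension two.

Similarly, let $V$ be a smooth five-dimensional complete intersection of general type in a Grassmannian of lines of dimension at least six. It has two independent algebraic classes of codimension two, and it is covered by Theorem 2(iii).

**Sharpness of the exponent.** As observed in [B-C-D], it is enough to consider the smooth complete intersections $X$ of two divisors of $|uH|$. For these, $d=tu^2$ and $L=2(u+\gamma)H$. Hence $l_n=O(d^{1+n/2})$, and $p_g(X)=O(d^{1+n/2})$ by Lemma 4. So the exponent in Theorem 2 cannot be increased for any $V$.

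**Threefolds in $\mathbf P^5$.** For $n=3$, the same proof gives a better constant. Take $V=\mathbf P^5$, so that $\varepsilon=t=1$. Lemma 3(b) with $j=0$ reads $L^3\ge2L\,c_2(E)$. It follows that
$$\Phi=\frac{L^3-L\,c_2(E)}{24}\ge\frac{l_3}{48}.$$
The proof of Lemma 5 shows that $L\,c_2(E)\ge\delta\, l_1$, so we also get $\rho_2\rho_3\ge2\delta$. By (2), $l_3\ge d(2\delta)^{3/2}$. Using these estimates in the proof of Theorem 2, we obtain
$$\liminf_{d\to\infty}\frac{p_g(X)}{d^{5/2}}\ge\frac{\sqrt2}{24},$$
where $X$ runs over all smooth threefolds of $\mathbf P^5$.

In the other direction, let $X$ be defined by the maximal minors of a general $a\times(a+1)$ matrix of linear forms. It is a smooth threefold of degree $a(a+1)/2$, with resolution
$$0\to\mathcal O_{\mathbf P^5}(-a-1)^{a}\to\mathcal O_{\mathbf P^5}(-a)^{a+1}\to\mathcal I_X\to0.$$
This gives
$$p_g(X)=a\binom a5-(a+1)\binom{a-1}5\sim\frac{a^5}{30}.$$
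So the lower limit above lies between $\sqrt2/24$ and $2\sqrt2/15$. We do not know its exact value.

**An unbounded family in Picard number two.** Take $V=\mathbf P^2\times\mathbf P^3$ in the Segre embedding, with $H=h_1+h_2$. Let $S\subset\mathbf P^3$ be a smooth surface of degree $u$ which does not contain the point $(0:0:0:1)$. Let $X\subset\mathbf P^2\times S$ be defined by
$$x_0y_0+x_1y_1+x_2y_2=0.$$
Then $X$ is a $\mathbf P^1$-bundle over $S$, so it is smooth and not of general type. Its class is $u\,h_2H$ and its degree is $d=6u$.

On $X$ we have $h_1^2-h_1h_2+h_2^2=0$, hence $H^2=3h_1h_2$. For every surface $W\subset X$ this gives
$$X\cdot W=u\,h_2H\cdot W\ \ge\ u\,h_1h_2\cdot W=\frac{d}{18}\deg W.$$
So these threefolds satisfy (4) with a fixed $\varepsilon$ and have unbounded degree. The hypothesis on $NS(V)$ therefore cannot be dropped from Theorem 2(ii).

## References:

[A-C-G-H] Arbarello, E. – Cornalba, M. – Griffiths, P. – Harris, J., *Geometry of Algebraic Curves I*, Springer (1985).

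[A-S] Arrondo, E. – Sols, I., *On congruences of lines in the projective space*, Mém. Soc. Math. France **50** (1992).

[B-C-D] Beorchia, V. – Ciliberto, C. – Di Gennaro, V., *Canonical map of low codimensional subvarieties*, arXiv:math/0403205.

[B-O-S-S] Braun, R. – Ottaviani, G. – Schneider, M. – Schreyer, F.-O., *Boundedness for non-general type 3-folds in $\mathbf P^5$*, in: Complex Analysis and Geometry, Plenum (1993), 311–338.

[C-P] Campana, F. – Păun, M., *Foliations with positive slopes and birational stability of orbifold cotangent bundles*, Publ. Math. IHÉS **129** (2019), 1–49.

[C-D] Ciliberto, C. – Di Gennaro, V., *Boundedness for codimension two subvarieties*, Internat. J. Math. **13** (2002), 479–495.

[dC] de Cataldo, M. A., *A finiteness theorem for low-codimensional nonsingular subvarieties of quadrics*, Trans. Amer. Math. Soc. **349** (1997), 2359–2370.

[D-P-S] Demailly, J.-P. – Peternell, T. – Schneider, M., *Compact complex manifolds with numerically effective tangent bundles*, J. Algebraic Geom. **3** (1994), 295–345.

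[E-P] Ellingsrud, G. – Peskine, C., *Sur les surfaces lisses de $\mathbf P^4$*, Invent. Math. **95** (1989), 1–11.

[F-O] Fania, M. L. – Ottaviani, G., *Boundedness for codimension two submanifolds of quadrics*, Collect. Math. **49** (1998), 293–315.

[F] Fulton, W., *Intersection Theory*, Springer (1984).

[L] Lazarsfeld, R., *Positivity in Algebraic Geometry I*, Springer (2004).

[S] Schneider, M., *Boundedness of low-codimensional submanifolds of projective space*, Internat. J. Math. **3** (1992), 397–399.
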